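# A short proof of the Zhang–Yu χ² theorem for semiparametric fMRI tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Yu (2008) derived the χ² null limit and the asymptotic power of two semiparametric tests for fMRI activation. We give a short, self-contained proof of all four of their theorems. One second-moment inequality controls the remainder terms, and the only limit theorem quoted is Lyapunov's. We also show that the printed hypotheses on the estimated correlation matrix are insufficient if that estimate is arbitrary. Our proof covers both the interpretation on which the original argument relies and the banded Toeplitz estimates that the authors use.

## 1. Previous results and what is new

The main theorem of Zhang and Yu [8, Theorem 4.1] states that a Wald-type statistic $\mathbb K$ is asymptotically $\chi^2$ under the null hypothesis. Their Theorem 4.2 treats a bias-corrected statistic $\mathbb K_{\rm bc}$, and Theorems 4.3 and 4.4 treat fixed and local alternatives. The proof takes about sixteen pages, with nine lemmas and two corollaries. It imports exponential decay for inverses of band matrices [2] and a central limit theorem for dependent variables [1].

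I know of no other proof of these theorems. Guo and Zhang [3] constructed an estimate of the inverse correlation matrix with the mean-square consistency required in [8]. Zhang, Guo, Chen and Du [7] proved a $\chi^2$ limit under more general noise, but for a different statistic that avoids inverting the noise covariance matrix.

This paper contributes the following.

1. **A simpler proof of all four theorems.** It needs no decay estimate for the inverse correlation matrix, no kernel expansions, no concentration of the weighted Gram matrix, and no extraction of subsequential limits.
2. **Weaker regularity conditions.** The drift need only be continuous. The correlation estimate need only be consistent in probability in spectral norm.
3. **A repair of one step.** Assertion (A.18) of [8] is justified there by "similar arguments". It does not follow from the printed hypotheses, and Section 4 gives a counterexample to the literal statement of the theorem. We prove the step in the two settings mentioned in the abstract. Our theorem also applies in every other case where the assertions of [8] about replacing the true correlation matrix by its estimate hold.

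Several ingredients are known. Centring the design and conditioning on the stimuli already appear in [8]. That a centred design averages out smoothing bias is familiar from Speckman [6]. The blocking argument is in the style of Hoeffding and Robbins [4]. Condition (P) below is of the usual type in feasible generalized least squares; see Mandy and Martins-Filho [5].

## 2. The theorem

Write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. For vectors and matrices, $O_P$ and $o_P$ refer to the first two. The positive constants $c,C$ do not depend on $n$ and may change from line to line. "With high probability" means with probability tending to one. Inverses need only exist with high probability.

### Model and statistics

Fix integers $r,m$ and a $k\times rm$ matrix $A$ of rank $k$. The model is
$$
y=Sh+d+\epsilon\in\mathbb R^n,\qquad d_i=d(i/n),\qquad \operatorname{Cov}(\epsilon)=\sigma^2R .
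$$
The stimuli are vectors $s(0),s(1),\ldots\in\{0,1\}^r$, and $s(u)=0$ for $u<0$. For $1\le j\le r$ and $1\le \ell\le m$, column $(j,\ell)$ of $S$ is $(s_j(i-\ell))_{i=1}^n$.

Let $L$ be the local linear smoother with kernel $K$ and bandwidth $b$. Put $u_{ij}=(j-i)/(nb)$ and $\phi(u)=(1,u)^T$. After rescaling, definition (3.3) of [8] reads
$$
L_{ij}=\frac{K(u_{ij})}{nb}\,(1,0)\,G_i^{-1}\phi(u_{ij}),\qquad
G_i=\frac1{nb}\sum_{j=1}^nK(u_{ij})\phi(u_{ij})\phi(u_{ij})^T. \tag{1}
$$

Let $\hat R$ be a symmetric estimate of $R$, and set
$$
V=R^{-1},\qquad \hat V=\hat R^{-1},\qquad \Delta=\hat V-V,
$$
$$
Z=(I-L)S,\qquad w=(I-L)(d+\epsilon),\qquad H=\frac{Z^TVZ}{n},\qquad \hat H=\frac{Z^T\hat VZ}{n}.
$$
The estimators and residuals are
$$
\hat h=(n\hat H)^{-1}Z^T\hat V(I-L)y,\qquad \hat e=(I-L)(y-S\hat h),
$$
$$
\hat h_{\rm bc}=\hat h-(n\hat H)^{-1}Z^T\hat VL\hat e,\qquad \hat e_{\rm bc}=\hat e-L\hat e .
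$$
Here $L\hat e$ equals the correction vector $(I-L)L(y-S\hat h)$ of [8]. The test statistic is
$$
\mathbb K=\frac{n\,(A\hat h)^T(A\hat H^{-1}A^T)^{-1}A\hat h}{\hat e^T\hat V\hat e/(n-rm)} .
$$
The statistic $\mathbb K_{\rm bc}$ is the same expression with $\hat h_{\rm bc}$ and $\hat e_{\rm bc}$.

### Hypotheses

* **(H1)** The drift is continuous on $[0,1]$. The kernel is a symmetric Lipschitz density supported in $[-\lambda,\lambda]$. Also $b\to0$ and $nb\to\infty$.
* **(H2)** The errors are stationary and $g$-dependent for a fixed $g$, with mean zero, variance $\sigma^2>0$ and finite fourth moment. Also $cI\preceq R\preceq CI$.
* **(H3)** The vectors $s(0),s(1),\ldots$ are independent, with common mean $p$ and covariance matrices $\succeq cI$. The stimulus sequence is independent of $\epsilon$.
* **(H4)** $\|\Delta\|=o_P(1)$.

These follow from Condition A of [8]. Conditions A1, A2, A5 and A6 give (H1), and A3 gives (H2). Conditions A4 and A7 give (H3), where independence across time means joint independence, as in the proof of [8, Lemma A.6]. Condition A8, namely $E\|\Delta\|_\infty^2\to0$ for the maximum absolute row sum norm, gives (H4) because $\Delta$ is symmetric. We may enlarge $g$, so we assume $g\ge1$.

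Condition A also contains two identities, required for all indices:
$$
E[s_j(u)s_j(u')\mid\hat R]=E[s_j(u)s_j(u')],\qquad
E[\epsilon_i\epsilon_{i'}\mid\hat R]=E[\epsilon_i\epsilon_{i'}]. \tag{2}
$$
They concern the stimuli and the errors separately, and Section 4 shows that this is not enough. Either of the following conditions suffices.

* **(a)** The identities (2) hold, and they also hold jointly:
$$
E[s_j(u)s_j(u')\epsilon_i\epsilon_{i'}\mid\hat R]=E[s_j(u)s_j(u')]\,E[\epsilon_i\epsilon_{i'}].
$$
* **(b)** With high probability, $\hat R$ is Toeplitz and $\hat R_{ij}=0$ for $|i-j|>g$.

Condition (a) follows from Condition A when the independence of stimuli and errors is understood to hold given $\hat R$ as well. It is the factorization used when the variance calculations of [8] are repeated conditionally on $\hat R$.

Condition (b) holds for the estimate in [8, Remark 2]. It allows arbitrary dependence of $\hat R$ on the data and does not require (2). Under (b), hypothesis (H4) just says that the finitely many estimated autocorrelations are consistent.

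**Theorem.** *Assume (H1)–(H4), and either (a) or (b). Let $T$ be $\mathbb K$ or $\mathbb K_{\rm bc}$.*

1. *If $Ah=0$, then $T\Rightarrow\chi^2_k$.*

*Suppose in addition that $H\to M$ in probability for a fixed positive definite matrix $M$.*

2. *If $h$ is fixed and $Ah\neq0$, then $T/n\to (Ah)^T(AM^{-1}A^T)^{-1}Ah/\sigma^2>0$ in probability.*
3. *If $Ah=n^{-1/2}\gamma$ for a fixed $\gamma$, then $T\Rightarrow\chi^2_k(\tau^2)$, where $\tau^2=\gamma^T(AM^{-1}A^T)^{-1}\gamma/\sigma^2$.*

*More generally, "(a) or (b)" may be replaced by*
$$
Z^T\Delta w=o_P(\sqrt n)\qquad\text{and}\qquad Z^T\Delta Lw=o_P(\sqrt n). \tag{P}
$$

Parts 1–3 are the conclusions of Theorems 4.1–4.4 of [8]. Condition (P) is what that paper obtains from (A.17), (A.18) and the last assertion in the proof of Lemma A.9(1).

## 3. Proof

The plan is to reduce both estimators to a linear function of
$$
U=n^{-1/2}Z^TV\epsilon .
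$$
Given the stimuli, $U$ has covariance exactly $\sigma^2H$. The statistic is therefore correctly normalized whether or not $H$ converges.

### Step 1. The smoother

We claim that, for large $n$,
$$
L\mathbf 1=\mathbf 1,\qquad \|L\|\le C,\qquad \|L\|_F^2=o(n),\qquad |(I-L)d|^2=o(n). \tag{3}
$$

Since $b\to0$, every $i$ has a full half-window of length $\lambda nb$ on at least one side. So, for one choice of sign,
$$
G_i\succeq\frac1{nb}\sum_{l\ge0}K\Big(\frac l{nb}\Big)\,\phi\Big(\frac{\pm l}{nb}\Big)\phi\Big(\frac{\pm l}{nb}\Big)^T
\longrightarrow\int_0^\lambda K(u)\phi(\pm u)\phi(\pm u)^T\,du\succ0 .
$$
These two Riemann sums do not depend on $i$. Hence $\|G_i^{-1}\|\le C$ uniformly in $i$, and (1) gives
$$
|L_{ij}|\le \frac{C}{nb}\,\mathbf 1\{|i-j|\le\lambda nb\},\qquad
\sum_jL_{ij}=(1,0)G_i^{-1}G_i(1,0)^T=1 .
$$
The absolute row and column sums of $L$ are bounded, so $\|L\|\le C$. Also $\|L\|_F^2\le Cn/(nb)=o(n)$. Finally,
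$$
((I-L)d)_i=\sum_jL_{ij}(d_i-d_j)\to0
$$
uniformly in $i$, by uniform continuity of the drift. This proves (3).

### Step 2. One inequality for the remainders

If $E[xx^T]\preceq CI$ and the matrix $B$ is independent of $x$, then
$$
E|Bx|^2=E\operatorname{tr}\big(B\,E[xx^T]\,B^T\big)\le C\,E\|B\|_F^2. \tag{4}
$$

Form $X$ from $S$ by subtracting $p_j$ from every entry of each column $(j,\ell)$. Since $L\mathbf 1=\mathbf 1$, we have $Z=(I-L)X$. The entries of $X$ lie in $[-1,1]$, so $\|X\|,\|Z\|\le C\sqrt n$.

A column $x$ of $X$ has fewer than $m$ deterministic entries, and its other entries are independent and centred. Thus $E[xx^T]\preceq mI$. Consequently (4) applies to the columns of $X$, to the columns of $Z$, and, by (H2), to $\epsilon$.

Taking $B=L$ gives
$$
LX=o_P(\sqrt n),\qquad LZ=o_P(\sqrt n),\qquad E|L\epsilon|^2=o(n). \tag{5}
$$
Since $w-\epsilon=(I-L)d-L\epsilon$ and $Lw=L\epsilon+L(w-\epsilon)$, it follows that
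$$
E|w-\epsilon|^2=o(n),\qquad E|Lw|^2=o(n). \tag{6}
$$
Now take $B$ to be $\epsilon^TV$, $(w-\epsilon)^TV$ and $(Lw)^TV$ in turn. Each is independent of $Z$, so
$$
U=O_P(1),\qquad n^{-1/2}Z^TVw=U+o_P(1),\qquad n^{-1/2}Z^TVLw=o_P(1). \tag{7}
$$

### Step 3. Each of (a) and (b) implies (P)

Split $w$ and $Lw$ into their drift and noise parts. It suffices to show that $z^T\Delta v=o_P(\sqrt n)$, where $z$ is a column of $Z$, and $v$ is either deterministic or a deterministic linear function of $\epsilon$, with $E|v|^2\le Cn$.

*Under (a).* The vector $z$ is linear in a single sequence $s_j$. Hence
$$
E[(z^T\Delta v)^2\mid\hat R]=\operatorname{tr}\big(\Delta\,E[zz^T]\,\Delta\,E[vv^T]\big)\le Cn\|\Delta\|^2=o_P(n).
$$
The conditional Markov inequality gives the claim.

*Under (b).* With high probability, $R-\hat R=\sum_{l=0}^g\theta_lD_l$, where $(D_l)_{ij}=\mathbf 1\{|i-j|=l\}$ and $\|D_l\|\le2$. By (H2) and (H4),
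$$
\theta:=\max_l|\theta_l|\le\|R-\hat R\|=o_P(1).
$$
Fix $\delta>0$ such that $2(g+1)\delta\|V\|\le1/2$ for all $n$. When $\theta\le\delta$, the Neumann series $\Delta=\sum_{\nu\ge1}(V(R-\hat R))^\nu V$ converges and gives
$$
|z^T\Delta v|\le\frac\theta\delta\,Y,\qquad
Y=\sum_{\nu\ge1}\delta^\nu\sum_{l_1,\dots,l_\nu=0}^g\big|z^TVD_{l_1}\cdots VD_{l_\nu}Vv\big| .
$$
The matrices in $Y$ are deterministic, so (4) gives $EY\le C\sqrt n\sum_{\nu\ge1}2^{-\nu}$. Thus $\theta Y=o_P(\sqrt n)$, which proves the claim.

Conditions (a) and (b) are not used again.

### Step 4. The design is nondegenerate

For $i\ge m$, row $i$ of $X$ lists the coordinates of $s(i-1)-p,\dots,s(i-m)-p$. So (H3) gives $E[X^TX]\succeq c(n-m+1)I$. Rows at distance at least $m$ are independent, so each entry of $X^TX$ has variance $O(n)$. Together with (5), this yields
$$
Z^TZ/n=X^TX/n+o_P(1)=E[X^TX]/n+o_P(1).
$$
Since $cI\preceq V\preceq CI$ and $\|\hat H-H\|\le C\|\Delta\|$, we conclude that
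$$
cI\preceq H\preceq CI\ \text{ with high probability},\qquad \hat H=H+o_P(1). \tag{8}
$$

### Step 5. Two facts about the errors

**Lemma.** *Assume (H2).*

*(i) $\epsilon^TV\epsilon/n\to\sigma^2$ in probability.*

*(ii) Let $a\in\mathbb R^n$ be independent of $\epsilon$. If $a^TRa=1$ with high probability and $\sum_ia_i^4=o_P(1)$, then $a^T\epsilon\Rightarrow N(0,\sigma^2)$.*

*Proof.* (i) The mean of $\epsilon^TV\epsilon$ is $\sigma^2\operatorname{tr}(VR)=n\sigma^2$. In terms of the fourth joint cumulants $\kappa$ of the errors,
$$
\operatorname{Var}(\epsilon^TV\epsilon)=2\sigma^4\operatorname{tr}(VRVR)+\sum_{i,j,i',j'}V_{ij}V_{i'j'}\kappa_{iji'j'} .
$$
The trace equals $n$. A cumulant vanishes if its sorted indices have a gap larger than $g$. So the sum has $O(n)$ nonzero terms, and they are bounded because $|V_{ij}|\le\|V\|$. The variance is therefore $O(n)$, and Chebyshev's inequality applies.

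(ii) First let $a$ be deterministic. Note that $|a|\le C$. Choose integers $q\to\infty$ with $q^3\sum a_i^4\to0$, and give index $i$ the colour $\lfloor i/g\rfloor\bmod q$. Some colour contributes at most $C/q$ to $\sum a_i^2$. Deleting its terms changes $a^T\epsilon$ by $O(q^{-1/2})$ in $L^2$, because $R\preceq CI$.

The remaining indices form blocks of length less than $qg$, separated by $g$ deleted indices. The block sums $Y_\nu$ are independent and centred, and they satisfy
$$
\sum_\nu EY_\nu^2\to\sigma^2,\qquad \sum_\nu EY_\nu^4\le(qg)^3E[\epsilon_1^4]\sum_ia_i^4\to0 .
$$
These are the hypotheses of Lyapunov's central limit theorem, which gives $\sum_\nu Y_\nu\Rightarrow N(0,\sigma^2)$.

For random $a$, choose constants $\eta_n\to0$ with $\sum a_i^4\le\eta_n$ with high probability. The convergence just proved holds for every deterministic sequence with $a^TRa=1$ and $\sum a_i^4\le\eta_n$, so it is uniform over such vectors. Now condition on $a$. ∎

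### Step 6. Conclusion

**The estimator.** Since $(I-L)y=Zh+w$, equation (7) gives
$$
\sqrt n(\hat h-h)=\hat H^{-1}\big\{U+n^{-1/2}Z^T\Delta w+o_P(1)\big\}. \tag{9}
$$
By (P) and (8), this equals $H^{-1}U+o_P(1)$. In particular, $\hat h-h=O_P(n^{-1/2})$.

**The bias correction and the denominators.** We have $\hat e=w-Z(\hat h-h)$. Hence $\hat e=w+O_P(1)$ and, by (5), $L\hat e=Lw+o_P(1)$. Then (7) and the second half of (P) give
$$
\sqrt n(\hat h-\hat h_{\rm bc})=\hat H^{-1}n^{-1/2}Z^T\hat VL\hat e=o_P(1).
$$
By (6), both $\hat e$ and $\hat e_{\rm bc}$ equal $\epsilon+o_P(\sqrt n)$. By (H4) and part (i) of the Lemma, the denominator $\hat\sigma^2$ of either statistic tends to $\sigma^2$ in probability.

**The limit law.** Put
$$
Q=(AH^{-1}A^T)^{-1/2},\qquad \hat Q=(A\hat H^{-1}A^T)^{-1/2},\qquad W=QAH^{-1}U .
$$
By (8) and uniform continuity on compact sets of positive definite matrices, $Q=O_P(1)$ and $\hat Q=Q+o_P(1)$. Both statistics therefore satisfy
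$$
T=\hat\sigma^{-2}\,\big|\,W+\sqrt n\,\hat QAh+o_P(1)\,\big|^2. \tag{10}
$$

Fix a unit vector $t\in\mathbb R^k$. Then $t^TW=a^T\epsilon$, where
$$
a=n^{-1/2}VZH^{-1}A^TQt,\qquad a^TRa=t^TQAH^{-1}A^TQt=1 .
$$
The vector $a$ depends only on the stimuli.

Each entry of $VZ=V(I-L)X$ has the form $\alpha^Tx$, where $x$ is a column of $X$ and $\alpha$ is deterministic with $|\alpha|\le C$. The deterministic entries of $x$ contribute a bounded amount to $\alpha^Tx$. The contribution of the independent centred entries has fourth moment at most $3|\alpha|^4$. Thus $E(VZ)_{il}^4\le C$, and by (8),
$$
\sum_ia_i^4\le O_P(n^{-2})\sum_{i,l}(VZ)_{il}^4=O_P(1/n).
$$
Part (ii) of the Lemma and the Cramér–Wold device give $W\Rightarrow N(0,\sigma^2I_k)$.

Part 1 of the Theorem is now (10) with $Ah=0$. If $H\to M$, then $\hat Q\to(AM^{-1}A^T)^{-1/2}$ in probability. Dividing (10) by $n$ gives part 2, and substituting $\sqrt nAh=\gamma$ gives part 3. ∎

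**Remark.** Equation (9) uses only (H1)–(H4). It shows that the first half of (P) is necessary and sufficient for $\hat h$ to agree, up to $o_P(n^{-1/2})$, with the estimator that uses the true $R$.

## 4. Why an arbitrary estimate cannot be allowed

**Proposition.** *There is a model with $h=0$, and a positive definite correlation matrix $\hat R$ computed from the data, such that Condition A of [8] holds as printed but $\mathbb K$ and $\mathbb K_{\rm bc}$ converge in law to the noncentral distribution $\chi_1^2(1)$.*

*Proof.* Take $r=m=k=1$, $A=1$, $h=0$ and $d=0$, with any admissible kernel and bandwidth. Let all the variables $\epsilon_i$ and $\xi_i=2s(i-1)-1$ be independent uniform signs. Then $R=I$, $\sigma=1$ and $y=\epsilon$.

Let $J$ be the matrix with entries
$$
J_{2l-1,2l}=J_{2l,2l-1}=\xi_{2l-1}\,y_{2l}\qquad(1\le l\le n/2)
$$
and zeros elsewhere. For $n\ge5$, set $\hat R=I-2n^{-1/2}J$. Since $\|J\|=\|J\|_\infty=1$, this is a positive definite correlation matrix, and
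$$
\Delta=2n^{-1/2}J+O(1/n)
$$
in both norms. So A8 holds.

Given $\epsilon$, the products $\xi_{2l-1}\epsilon_{2l}$ are independent uniform signs. The same is true given $\xi$. Thus $\hat R$ is independent of the errors, and it is also independent of the stimuli. Both identities (2) therefore hold. The other parts of Condition A are immediate.

By (5) and (6), $Z=\xi/2+o_P(\sqrt n)$ and $w=\epsilon+o_P(\sqrt n)$. Hence $H$ and $\hat H$ tend to $1/4$ in probability, and
$$
n^{-1/2}Z^T\Delta w=\frac{\xi^TJ\epsilon}{n}+o_P(1)
=\frac1n\sum_{l\le n/2}\big(1+\xi_{2l-1}\xi_{2l}\epsilon_{2l-1}\epsilon_{2l}\big)+o_P(1)
=\frac12+o_P(1).
$$
So (9) gives $\sqrt n\,\hat h=4U+2+o_P(1)$.

The second half of (P) holds, because $\|\Delta\|=O(n^{-1/2})$ and $Lw=o_P(\sqrt n)$. The paragraph of Step 6 on the bias correction and the denominators therefore applies unchanged. Both statistics equal $(2U+1)^2+o_P(1)$.

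Finally, $2U=W+o_P(1)$, and the proof that $W\Rightarrow N(0,1)$ did not use (P). ∎

In this example a nominal 5% test has limiting size about 17%, although $\|\hat R-R\|=2/\sqrt n$.

## 5. Comparison with the original proof

| Task | In [8] | Here |
|---|---|---|
| Control of $R^{-1}$ | Exponential decay and a calculus of summable matrices (Lemmas A.1, A.2) | The assumed eigenvalue bounds |
| The smoother | Kernel expansions, with interior and boundary cases (Lemma A.3, Corollary A.1) | One half-window bound |
| The matrix $H$ | Fourth-order case analysis and subsequential limits (Lemmas A.4, A.6, Corollary A.2) | A lower bound from $X^TX$, and exact conditional normalization |
| Remainders and bias correction | Separate calculations for each term (Lemmas A.7, A.9) | Inequality (4) |
| Residual variance | Four cases of index patterns (Lemma A.8) | One cumulant identity |
| Normal limit | A cited theorem for dependent variables (Lemma A.5) | Derived from Lyapunov's theorem |
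| Replacing $R$ by $\hat R$ | Asserted by analogy | Proved in Step 3 |
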